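\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathscr L}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\heading}[1]{\vspace*{3mm}\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Exchanging checkerboard surfaces]{Exchanging checkerboard surfaces of\\ alternating links in thickened surfaces}
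\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M15, 57K10, 57K12, 05C21}
\keywords{alternating link, Tait conjectures, flow lattice, linking form, mutation}

\begin{document}

\begin{abstract}
Boden, Dancso, Lin and Wilkinson-Finch showed that a non-split alternating link in a thickened surface determines the crossing number, writhe and flow lattices of its reduced alternating diagrams. We give a short proof from elementary topology. Exchanging the white surfaces of two diagrams produces two closed surfaces, and adding their Euler characteristics shows that both carry new diagrams of the link. No signatures, $d$-invariants, link polynomials or flypes are needed. The argument also shows that the Gordon-Litherland linking forms are link invariants, which answers a question of the same authors. Finally, we reprove their results on mutation, using an example that can be checked by hand.
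\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main results of Boden, Dancso, Lin and Wilkinson-Finch \cite{BDLW}. They prove that two reduced alternating diagrams of a non-split link in a thickened surface have equal crossing numbers and writhes (their Theorem 5.2) and isometric flow lattices (Theorem 5.3). They also prove that disc mutation preserves these lattices and the Gordon-Litherland linking forms (Theorems 5.5 and 5.10), and that the lattices do not determine the mutation class (Corollary 5.13).

\heading{Earlier approaches.}
Greene \cite{Gr17} and Howie \cite{How} discovered how to glue two suitable spanning surfaces of a classical link into a sphere carrying an alternating diagram. Greene applied this to the black surface of one diagram and the white surface of another, and deduced the invariance of crossing number and writhe by comparing flow lattices.

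The proof in \cite{BDLW} follows this plan and rests on three substantial theorems. The first is Boden and Karimi's characterisation of alternating links in thickened surfaces \cite{BK23}, which in turn uses the classification of spanning surfaces up to $S^*$-equivalence and the invariance of signatures \cite{BCK}. The second is the Discrete Torelli Theorem \cite{Wat,CV,SW}. The third, used to pass from one colour to the other, is Greene's theorem that the $d$-invariant of a flow lattice determines the graph up to 2-isomorphism \cite{Gr13}.

Two other routes are known. Generalisations of the Kauffman bracket give the statements on crossing number and writhe \cite{BK22,BKS}. They also give minimality of the crossing number among all diagrams, which is not treated in \cite{BDLW} or here, but they do not address the lattices. Kindred's flyping theorem \cite{Kin} gives the invariance of the lattices and linking forms for weakly prime diagrams \cite[Theorem 5.15]{BDLW}.

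\heading{Summary of results.}
Theorem~\ref{thm-main} establishes the invariance of the crossing number, writhe, flow lattices and linking forms in one argument, which invokes none of the theorems above. We keep the gluing construction of Greene and Howie, and Greene's idea of mixing two diagrams. There are three simplifications.

First, we glue \emph{both} mixed pairs of surfaces. Each of the two resulting closed surfaces carries all the first homology of $\Si$, so has Euler characteristic at most $\chi(\Si)$. (For knots in $S^3$, this inequality appears in \cite{How}.) The two Euler characteristics add up to $2\chi(\Si)$, so equality holds for both. This count replaces the characterisation theorem.

Second, the inner product on a flow lattice determines the $\ell^1$-norm, from which the edges can be read off. This proves the Discrete Torelli Theorem in a few lines.

Third, once the edges have been matched, the white lattice is the orthogonal complement of the null-homologous black flows. This replaces the $d$-invariants.

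No primeness is assumed, so Theorem~\ref{thm-main} gives a positive answer to \cite[Question 5.16]{BDLW}. Mutation invariance is Theorem~\ref{thm-mutation}, and Example~\ref{ex-pair} proves non-completeness without a computer search. Outside results enter only after the main theorem. Corollary~\ref{cor-virtual} uses two facts about destabilisation to cover non-cellular diagrams, and Corollary~\ref{cor-incomplete} uses the fact that the link determinant is well defined.

\heading{Organisation.}
Section~\ref{sec-links} fixes terminology for diagrams and their surfaces. Section~\ref{sec-lattices} treats flow lattices, and Section~\ref{sec-form} computes the linking form. The main results are proved in Section~\ref{sec-main}.

\heading{Conventions.}
Throughout, $\Si$ is a closed, connected, oriented surface of genus $g\geq0$, and $M=\Si\times[0,1]$. Homology has integer coefficients. We write $[x]$ for the class of a 1-cycle $x$ in $H_1(M)=H_1(\Si)$, and $[x]\cdot[y]$ for the intersection pairing of $\Si$. Links are oriented, and spanning surfaces need not be orientable. Loops and parallel edges are allowed in graphs.

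\section{Diagrams, surfaces and graphs}\label{sec-links}

\subsection{Links and linking numbers}
An \emph{equivalence} of links in $M$ is an orientation-preserving homeomorphism of $(M,\Si\times\{0\})$ taking one to the other. For disjoint 1-cycles $J,K$ in the interior of $M$, let $\lk(J,K)$ be the signed number of crossings at which $J$ passes over $K$. This is the intersection number of $J$ with a 2-chain joining $K$ to $\Si\times\{1\}$. Hence it is preserved by equivalences, and depends on $J$ only through its class in $H_1(M\sm K)$. It equals $[J]\cdot[K]$ if $J$ lies entirely above $K$, and $0$ if $J$ lies entirely below $K$.

\subsection{Checkerboard surfaces}
It is convenient to allow more projection surfaces than $\Si=\Si\times\{\frac12\}$.

\begin{definition}
A closed connected surface $S$ embedded in the interior of $M$ is \emph{horizontal} if $H_1(S)\to H_1(M)$ is an isomorphism.
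\end{definition}

A diagram $D$ on $S$ describes a link that lies in $S$ outside small balls around the crossings. It is \emph{cellular} if its complementary regions are discs. A checkerboard colouring of a cellular diagram gives spanning surfaces $B$ and $W$. Outside the balls these are the black and white regions. Inside each ball they are half-twisted bands of opposite handedness, whose interiors meet along an arc joining the two strands. A cellular alternating diagram can be coloured so that every black band is right-handed, because alternation means that consecutive corners of a region have the same handedness (cf.\ \cite{Kam}). We always use this colouring.

The \emph{Tait graphs} $G_b\subseteq B\cap S$ and $G_w\subseteq W\cap S$ have a vertex in each region of their colour and an edge along the core of each band. They are spines of $B$ and $W$, and are the 1-skeleta of dual cell decompositions of $S$. In particular, $B$ and $W$ are connected, and both $H_1(B)$ and $H_1(W)$ map onto $H_1(M)$. If there are $c$ crossings, then counting cells gives
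\begin{equation}\label{eq-euler}
\chi(B)+\chi(W)+c=\chi(S)=\chi(\Si).
\end{equation}

Following \cite{BDLW}, a diagram is \emph{reduced} if no simple closed curve meets it only at one crossing, passing between opposite corners. We will need only the weaker condition that $D$ is \emph{bridgeless}, meaning that neither Tait graph has an edge whose removal disconnects it. Reduced cellular diagrams are bridgeless, since the dual of a bridge is a separating loop meeting $D$ only at one crossing.

\subsection{Slopes}
Let $F$ span a link with components $L_i$. The \emph{slope} $s_i(F)$ is the linking number with $L_i$ of a parallel copy of $L_i$ in $F$.

Let $D$ be a cellular alternating diagram on $\Si$. Let $w_i$ be the sum of the signs of the self-crossings of $L_i$, and let $n_i$ be the number of times $L_i$ passes through a crossing, so that $|w_i|\leq n_i/2$. The blackboard parallel of $L_i$ has linking number $w_i$ with $L_i$. Relative to it, $B$ makes a right-handed half-turn about $L_i$ at each passage, and $W$ makes a left-handed one. Therefore
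\begin{equation}\label{eq-slopes}
s_i(B)=w_i+\tfrac12n_i\geq0,\qquad s_i(W)=w_i-\tfrac12n_i\leq0.
\end{equation}

\section{Flow lattices}\label{sec-lattices}

Let $G$ be a finite graph with arbitrarily oriented edge set $E$. Its \emph{flow lattice} is $\cF(G)=H_1(G)\subseteq\ZZ^E$, with the inner product $\langle x,y\rangle=\sum_ex_ey_e$.

The following lemma is a form of the Discrete Torelli Theorem \cite{Wat,CV,SW}. The second half of our proof is the familiar argument that a zonotope determines its generating segments.

\begin{lemma}\label{lem-torelli}
For any isometry $\varphi\colon\cF(G)\to\cF(G')$ there are signs $\epsilon_e$ and a bijection $e\mapsto e'$ from the non-bridge edges of $G$ to those of $G'$, such that $\varphi(x)_{e'}=\epsilon_ex_e$ for all $x\in\cF(G)$.
\end{lemma}

\begin{proof}
Every flow $x$ satisfies
\[
\sum_e|x_e|=\min\Big\{\sum_j\langle z^j,z^j\rangle\ :\ x=\sum_jz^j,\quad z^j\in\cF(G)\Big\}.
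\]
Indeed, $\leq$ follows from the triangle inequality and from $|n|\leq n^2$ for integers $n$. Equality is attained by repeatedly subtracting from $x$ a simple cycle in its support, directed along the flow. Hence
\[
\sum_{e\in E(G)}|x_e|=\sum_{f\in E(G')}|\varphi(x)_f|
\]
on $\cF(G)$, and so on $\cF(G)\otimes\RR$ by homogeneity and continuity.

The coordinate of a bridge vanishes on all flows. The coordinate of any other edge takes the value $1$ on some cycle. Thus two of the nonzero functionals $x_e$, $\varphi(x)_f$ with the same kernel agree up to sign. Collecting terms gives $\sum_a(m_a-m_a')\,|a(x)|=0$, where the functionals $a$ have distinct kernels, and $m_a,m_a'$ count the edges of $G,G'$ with functional $\pm a$. At a point of $\ker a$ lying in none of the other kernels, $|a|$ is the only one of these functions that is not differentiable. So $m_a=m_a'$ for every $a$.
\end{proof}

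\section{The linking form}\label{sec-form}

For a cycle $x$ on a spanning surface $F$, let $\tau x$ be the cycle obtained by pushing $x$ off $F$ in both normal directions. The \emph{Gordon-Litherland linking form} on $H_1(F)$ is $\cL_F(x,y)=\lk(\tau x,y)$, and its symmetric part is the \emph{Gordon-Litherland pairing} $\cG_F$ \cite{GL,BCK,BKmock}. We first check that linking numbers cannot tell a horizontal surface from $\Si$.

\begin{lemma}\label{lem-sides}
The sides of a horizontal surface $S$ can be labelled $+$ and $-$ so that, for all 1-cycles $x,y$ on $S$, the push-offs $x^\pm$ satisfy $\lk(x^+,y)=[x]\cdot[y]$ and $\lk(x^-,y)=0$.
\end{lemma}

\begin{proof}
Since $M$ embeds in $\RR^3$, the surface $S$ cuts it into two pieces $U_\pm$. By Mayer-Vietoris, a class in $H_1(U_\pm)$ that vanishes in $M$ comes from $H_1(S)$, and is therefore zero. So $H_1(U_\pm)\to H_1(M)$ is injective. If $g=0$, then $x^\pm$ bounds in $U_\pm\sm S$ and all the terms vanish.

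Suppose $g>0$. In a piece containing $\Si\times\{1\}$, the push-off of $x$ is homologous to a cycle above $S$, so has linking number $[x]\cdot[y]$ with $y$. In a piece containing $\Si\times\{0\}$, it similarly has linking number $0$. These values differ for some $x,y$, so the two boundary components lie in different pieces. Let $U_+$ be the piece containing $\Si\times\{1\}$.
\end{proof}

For $S=\Si$, the next formula is known; see \cite{GL} and \cite[Theorem 4.6 and Lemma 5.7]{BDLW}.

\begin{lemma}\label{lem-form}
Let $F$ be a checkerboard surface of a cellular diagram on a horizontal surface $S$, with Tait graph $G$. Put $\eta_e=1$ if the band at $e$ is right-handed and $\eta_e=-1$ otherwise. On $H_1(F)=\cF(G)$ we have
\[
\cL_F(x,y)=\sum_e\eta_ex_ey_e+[x]\cdot[y].
\]
\end{lemma}

\begin{proof}
Represent $x$ and $y$ on $G\subseteq F\cap S$. Away from the crossings, $\tau x$ agrees with $x^++x^-$. Along an edge $e$, each of the two strands of $\tau x$ has weight $x_e$ and makes a half-turn about $e$. So $\tau x$ is homologous in $M\sm G$ to $x^++x^-+\sum_e\eta_ex_e\mu_e$, where $\mu_e$ is a right-handed meridian of $e$. Now use $\lk(\mu_e,y)=y_e$ and Lemma~\ref{lem-sides}.
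\end{proof}

Write $\cF_b(D)$ and $\cF_w(D)$ for the flow lattices of the Tait graphs of $D$. If $D$ is alternating, the lemma gives $\cG_B\cong\cF_b(D)$ and $\cG_W\cong-\cF_w(D)$.

Up to a fixed sign, $\lk(x^+,y)-\lk(x^-,y)$ is the intersection number of $x$ and $y$ on $S$. By Lemma~\ref{lem-sides}, we may thus orient $S$ so that this intersection number is $[x]\cdot[y]$. Orient the black edges arbitrarily, and the white edges so that each black edge meets its dual positively. Both lattices then lie in $\ZZ^E$, where $E$ is the set of crossings, and
\begin{equation}\label{eq-dual}
\langle x,y\rangle=[x]\cdot[y]\qquad\text{for }x\in\cF_b(D),\ y\in\cF_w(D).
\end{equation}

\begin{definition}
A \emph{congruence} between cellular alternating diagrams $D,D'$ on horizontal surfaces is a signed bijection of coordinates $\sigma\colon\ZZ^E\to\ZZ^{E'}$ which, for each colour, maps the flow lattice of $D$ onto that of $D'$ and satisfies $[\sigma x]=[x]$ on it.
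\end{definition}

By Lemma~\ref{lem-form}, a congruence induces isomorphisms of both linking forms.

\begin{lemma}\label{lem-colour}
A signed bijection $\sigma$ that satisfies these conditions for one colour is a congruence.
\end{lemma}

\begin{proof}
Say the colour is black; the other case is the same. Let $K=\{x\in\cF_b(D):[x]=0\}$. By \eqref{eq-dual}, $\cF_w(D)\subseteq K^\perp$. Conversely, $K$ contains the boundary of each face of $G_b$, and orthogonality to that boundary is the conservation law at the white vertex in the face. Hence $\cF_w(D)=K^\perp$ in $\ZZ^E$ (this is the cut-flow duality of \cite[Section 3]{BDLW}). The same holds for $D'$, so $\sigma\cF_w(D)=\cF_w(D')$.

For black $x$ and white $y$, equation \eqref{eq-dual} gives $[x]\cdot[\sigma y]=\langle\sigma x,\sigma y\rangle=[x]\cdot[y]$. As $[x]$ ranges over all of $H_1(\Si)$, we get $[\sigma y]=[y]$.
\end{proof}

\section{Main results}\label{sec-main}

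\subsection{The Tait conjectures and invariance of the lattices}

\begin{theorem}\label{thm-main}
Let $D,D'$ be cellular alternating diagrams on $\Si$ of equivalent links, and suppose both are reduced, or merely bridgeless. Then they have the same crossing number and writhe. Moreover,
\[
\cF_b(D)\cong\cF_b(D'),\qquad\cF_w(D)\cong\cF_w(D'),\qquad\cL_B\cong\cL_{B'},\qquad\cL_W\cong\cL_{W'},
\]
where $B,W$ and $B',W'$ are their checkerboard surfaces.
\end{theorem}

Let $c,c'$ be the crossing numbers and $w,w'$ the writhes. Apply the equivalence to $D'$ and its surfaces. Then $D'$ lies on a horizontal surface, the slopes and linking forms of $B',W'$ are unchanged, and all four checkerboard surfaces span one link $L$. Put
\begin{equation}\label{eq-k}
k=\tfrac12(c+c'+w-w'),\qquad k'=\tfrac12(c+c'-w+w').
\end{equation}
The topological part of the proof is the next lemma, which holds with or without bridges.

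\begin{lemma}\label{lem-exchange}
There is a cellular alternating diagram $C$ with $k$ crossings on a horizontal surface, together with isometries $\cF_b(D)\to\cF_b(C)$ and $\cF_w(D')\to\cF_w(C)$ that preserve classes in $H_1(M)$.
\end{lemma}

\begin{proof}
\emph{Gluing.} This step is the construction of \cite{Gr17,How}. By \eqref{eq-slopes}, each $d_i=s_i(B)-s_i(W')$ is non-negative. We have $\sum_in_i=2c$, and $w-\sum_iw_i=\sum_{i\neq j}\lk(L_i,L_j)$ is the same for both diagrams. So \eqref{eq-slopes} also gives $\sum_id_i=2k$.

Isotope $B$ and $W'$, fixing $L$, to be radial in a thin tube around $L$ and transverse outside it. The angle from $W'$ to $B$ makes $d_i$ full turns along $L_i$. We arrange that it increases strictly if $d_i>0$ and is constantly $\pi$ if $d_i=0$. Then $B\cap W'$ consists of $L$, of $k$ disjoint arcs with endpoints on $L$, and of some disjoint circles.

Each arc looks like a crossing. Indeed, near each endpoint there are oriented coordinates $(t,z)\in\RR\times\CC$ in which $L$ is the $t$-axis, $B=\{\arg z=t\}$ and $W'=\{\arg z=-t\}$. A regular neighbourhood of the arc is made by joining two copies of this model, respecting colours and the orientation of $M$. There are two ways to do so. They differ by the half-turn $(t,z)\mapsto(-t,\bar z)$, which is a symmetry of the model. So there is only one oriented local picture. A crossing with a right-handed black band has ends of this form, and is therefore that picture.

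Choose such a crossing ball around each arc, disjoint from the circles. Gluing $B$ to $W'$ abstractly along $L$ gives a closed connected surface. The part in each ball is a M\"obius band bounded by the equator. Replace it by the equatorial disc. This gives a closed connected surface $S$ with
\[
\chi(S)=\chi(B)+\chi(W')+k,
\]
mapped into $M$ with no self-intersections except the circles. It carries a coloured diagram $C$ with $k$ crossings. Let $S_b$ and $S_w$ be the unions of its closed black and white regions. They differ from $B$ and $W'$ only by flattening the bands inside the balls. Hence each is connected and has first homology mapping onto $H_1(M)$.

\smallskip
\emph{Counting.} Construct $S'$ from $B'$ and $W$ in the same way. Since $k+k'=c+c'$, equation \eqref{eq-euler} gives
\[
\chi(S)+\chi(S')=\big(\chi(B)+\chi(W)+c\big)+\big(\chi(B')+\chi(W')+c'\big)=2(2-2g).
\]
A closed connected surface whose first homology maps onto $\ZZ^{2g}$ has Euler characteristic at most $2-2g$, with equality only if it is orientable and the map is an isomorphism. This applies to both $S$ and $S'$. Thus $S$ is orientable and $H_1(S)\to H_1(M)$ is an isomorphism.

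It follows that $H_1(S_b)\to H_1(S)$ is onto. As $S_b$ is connected, $H_1(S,S_b)=0$, and Lefschetz duality gives $H_1(S\sm S_b)\cong H^1(S,S_b)=0$. So the white regions are discs. Likewise, so are the black regions.

\smallskip
\emph{Removing the circles.} Each circle of intersection lies in a black region and in a white region. It therefore bounds a disc in $B$ and a disc in $W'$, both missing $L$ and the balls. Choose a circle whose disc in $W'$ is innermost. Replace its disc in $B$ by that innermost disc, pushed slightly off $W'$. The black surface remains embedded and the number of circles drops.

Cycles can be chosen to avoid a disc. So the replacement does not alter the linking form of the black surface, or the maps from its homology and that of $S$ to $H_1(M)$. After finitely many replacements, $S$ is embedded, hence horizontal. The diagram $C$ is cellular, its black bands are right-handed, and its checkerboard surfaces are $W'$ and the modified $B$. Lemma~\ref{lem-form} expresses the inner product of two flows in terms of the linking form and their classes in $H_1(M)$, so it gives the required isometries.
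\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lem-torelli} to the two isometries of Lemma~\ref{lem-exchange}. The black graph of $C$ has exactly $c$ non-bridge edges, and the white graph has exactly $c'$. Hence $c,c'\leq k$. Interchanging $D$ and $D'$ gives $c,c'\leq k'$. By \eqref{eq-k},
\[
\max(c,c')\leq\min(k,k')=\tfrac12(c+c')-\tfrac12|w-w'|.
\]
Therefore $c=c'=k$ and $w=w'$.

In particular $C$ is bridgeless, so Lemma~\ref{lem-torelli} extends each of the two isometries to a signed bijection of all the coordinates. By Lemma~\ref{lem-colour}, both $D$ and $D'$ are congruent to $C$. They are thus congruent to each other, which gives the four isomorphisms.
\end{proof}

Consequently the Gordon-Litherland pairings and the $d$-invariants of the flow lattices are link invariants as well.

The statement of \cite[Theorem 5.2]{BDLW} asks only that the diagrams be connected. The non-cellular case follows by the usual destabilisation argument, for which we quote two facts. A link with a cellular alternating diagram is non-split and has minimal genus in its stable equivalence class \cite[Corollary 3.6]{BK23}. Two minimal genus representatives of a non-split virtual link are equivalent \cite{Kup}.

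\begin{corollary}\label{cor-virtual}
Connected, reduced alternating diagrams of the same link in $M$, or of the same virtual link, have equal crossing numbers and equal writhes.
\end{corollary}

\begin{proof}
Cap off a regular neighbourhood of each diagram with discs. This gives cellular alternating diagrams of the same virtual link. They are still reduced, because a curve meeting a diagram only at one crossing can be pushed off the caps. By the two facts they represent equivalent links, and Theorem~\ref{thm-main} applies.
\end{proof}

\subsection{Mutation}
Let $\Delta\subseteq\Si$ be a disc whose boundary meets a diagram transversely in four points. A \emph{disc mutation} applies to $\Delta\times[0,1]$ one of the three half-turns $\rho$ that permute these points without fixing any. The points divide $\partial\Delta$ into four arcs, and $\rho$ sends each arc to itself or to the opposite arc. Mutation preserves checkerboard colourings, cellularity and the handedness of bands.

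\begin{theorem}[{\cite[Theorems 5.5 and 5.10]{BDLW}}]\label{thm-mutation}
Let $F$ be a checkerboard surface of a cellular diagram on $\Si$, not necessarily alternating, and let $F'$ be the corresponding surface after a disc mutation. Then $\cL_F\cong\cL_{F'}$ and $\cG_F\cong\cG_{F'}$, and the flow lattices are isometric.
\end{theorem}

\begin{proof}
Let $p,q$ be the midpoints of the two arcs of $F\cap\partial\Delta$. Put $\epsilon=1$ if $\rho$ fixes them and $\epsilon=-1$ if it swaps them. Represent a class in $H_1(F)$ as $x=x_{\rm out}+x_{\rm in}$, where the two chains lie outside and inside $\Delta\times[0,1]$, and $\partial x_{\rm in}$ is a multiple of $p-q$. Then $x'=x_{\rm out}+\epsilon\rho(x_{\rm in})$ is a cycle on $F'$.

On flows, $x\mapsto x'$ multiplies the coordinates of the crossings in $\Delta$ by $\epsilon$ and fixes the others. It is thus a well-defined isometry, with inverse given by the reverse mutation, and it preserves $\sum_e\eta_ex_ey_e$. Also $[x']=[x]$, since $x'-x$ lies in a ball. Apply Lemma~\ref{lem-form}.
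\end{proof}

\subsection{Failure of completeness}
As in \cite[Example 5.12]{BDLW}, we distinguish two knots by their determinants. Our pair comes from the classical relation between a chord diagram and the intersection form of its band surface \cite{Mor}. Recall that a compact connected surface with non-empty boundary has one boundary component exactly when its mod 2 intersection form is nondegenerate.

\begin{example}\label{ex-pair}
Let $G_1,G_2$ be the oriented ribbon graphs with one vertex and six loops, whose ends occur around the vertex in the orders
\[
1\,2\,1\,3\,2\,4\,3\,5\,4\,6\,5\,6\qquad\text{and}\qquad1\,2\,1\,3\,4\,2\,3\,5\,4\,6\,5\,6.
\]
The intersection matrix $J_r$ of the loops of $G_r$ is skew-symmetric, with entries $\pm1$ for interlaced pairs and $0$ otherwise. The interlaced pairs are $12,23,34,45,56$ in $G_1$, and these together with $24$ in $G_2$. In the expansion of $\det(tI+J_2)$, terms using the two 3-cycles on $\{2,3,4\}$ cancel. For both matrices, the remaining terms correspond to sets of disjoint interlaced pairs, so
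\[
\det(tI+J_1)=t^6+5t^4+6t^2+1,\qquad\det(tI+J_2)=t^6+6t^4+7t^2+1.
\]

Since $\det J_r=1$, each ribbon surface has one boundary component. Capping it embeds $G_r$ with a single face in a surface of genus three. Let $D_r$ be the alternating diagram with black graph $G_r$. Both of its Tait graphs have one vertex and six loops, so all four flow lattices are the standard lattice $\ZZ^6$.

By Lemma~\ref{lem-form}, the black linking forms have matrices $I+J_r$, with determinants $13$ and $15$. The black surface is a disc with six half-twisted bands, so $I+J_r$ also represents its mod 2 intersection form. Both determinants are odd, so $D_1$ and $D_2$ are knot diagrams. \hfill$\Diamond$
\end{example}

\begin{corollary}[{\cite[Corollary 5.13]{BDLW}}]\label{cor-incomplete}
The two flow lattices, and hence their $d$-invariants, do not determine an alternating knot in a thickened surface up to disc mutation.
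\end{corollary}

\begin{proof}
The number $|\det\cL_F|$ is the same for all connected spanning surfaces $F$ of a link \cite[Corollary 3.10]{BKmock}. Any disc mutation can be carried out on a cellular diagram, after second Reidemeister moves away from $\partial\Delta$. So by Theorem~\ref{thm-mutation}, this number is constant on a mutation class. The knots of Example~\ref{ex-pair} have the same lattices, but their determinants are $13$ and $15$.
\end{proof}

\end{document}
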